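\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{Density of Frobenius-Destabilized Vector Bundles on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a generic curve of genus $g\ge 2$ in any characteristic
$p>0$. We prove that the stable bundles destabilized by some iterate
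of the Frobenius are Zariski dense in the moduli space of rank-$r$
bundles with trivial determinant, provided $g\ge3$ or $r=2$. Thus the
strongly semi-stable locus, although dense, has empty interior. On an
arbitrary curve, we prove that the largest dimension of a complete
subvariety of this locus is exactly $(r-1)g$.
\end{abstract}
\maketitle

\section{Introduction and Results}

Fix a prime $p$ and integers $g,r\ge2$. Let $X$ be a smooth projective
curve of genus $g$, defined over an algebraically closed field $k$ of
characteristic $p$, with absolute Frobenius
$$
F:X\longrightarrow X.
$$
Write $M$ for the moduli space of semi-stable bundles on $X$ of rank
$r$ and trivial determinant. A bundle $V$ is {\em strongly semi-stable}
if $F^{n*}V$ is semi-stable for all $n\ge0$. The closed sets
$$
B_n=\{V\in M: F^{n*}V \mbox{ is not semi-stable}\}
$$
form an increasing sequence, and the strongly semi-stable locus is the
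complement of their union.

Most of what is known concerns $B_1$, where the Frobenius map on $M$
is undefined. Joshi and Xia studied it for $g=r=2$ \cite{JX}. Lange and
Pauly showed that in rank 2 it is never empty \cite{LaP}, and its
structure is investigated in \cite{JRXY, JP}. Using Mumford curves,
Gieseker found bundles that are destabilized only after arbitrarily
many steps \cite{Gi}. Laszlo and Pauly raised the problem of
understanding the dynamics of $F^*$, and treated density questions for
ordinary curves with $g=r=p=2$ by means of explicit equations
\cite{LP}. Ducrohet and Mehta proved that the periodic bundles, which
are strongly semi-stable, are dense \cite{DM}.

This leaves the question of whether strong semi-stability holds on an
open subset of $M$. It can fail to be open in special families, as in
the characteristic 2 example of Brenner and Monsky \cite{BM}. We show
that it fails on the moduli space itself. Call $X$ {\em generic} if
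its moduli point is the generic point of the stack $\M_g$ of curves
over $\F_p$. When $k$ is uncountable, a very general curve is generic.

\begin{thm}\label{thm:1}
Suppose $X$ is generic, and either $g\ge3$ or $r=2$. Then the stable
bundles that are not strongly semi-stable are Zariski dense in $M$.
\end{thm}

There is no restriction on $p$, which may be small or divide $r$.
Together with \cite{DM}, this gives

\begin{cor}\label{cor:1.1}
Under the same hypotheses, the strongly semi-stable locus and its
complement are both dense in $M$. In particular, neither is
constructible.
\end{cor}

In fact a single backward orbit of the Frobenius is already dense.
Section 2 describes a generic curve that is a Mumford curve over a
valued field $C$, with Schottky group
$\Gamma=\langle\gamma_1,\dots,\gamma_g\rangle$. A representation
$\rho:\Gamma\to\SL_r(C)$ defines a bundle $V_\rho$ on it. If $\rho_n$
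is obtained by taking $p^n$-th roots of the matrix entries of $\rho$,
then $F^{n*}V_{\rho_n}\cong V_\rho$.

\begin{thm}\label{thm:2}
Suppose one of the following holds.
\begin{enumerate}
\item $g\ge3$, and some $g-1$ of the matrices $\rho(\gamma_i)$
generate a Zariski dense subgroup of $\SL_r$.
\item The tuple $(\rho(\gamma_1),\dots,\rho(\gamma_g))$ is a generic
point of $\SL_r^g$ over $\F_p$.
\end{enumerate}
Then the bundles $V_{\rho_n}$ are semi-stable for large $n$, and they
form a Zariski dense subset of $M$.
\end{thm}

Write $\End_0(V)$ for the bundle of trace-free endomorphisms of $V$.

\begin{cor}\label{cor:1.2}
Suppose $X$ is generic and $g\ge r^4$. Let $V\in M$ be a bundle that
is not trivialized by a finite \'etale cover and has $\End_0(V)$
stable. Then
$$
\{W\in M: F^{n*}W\cong V \mbox{ for some } n\}
$$
is Zariski dense in $M$.
\end{cor}

The last result holds on every curve. It determines how large a
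subvariety of $M$ can be while avoiding all the $B_n$.

\begin{thm}\label{thm:3}
Let $X$ be arbitrary. Every closed subvariety of $M$ of dimension
greater than $(r-1)g$ meets $B_{rg}$. The bound is sharp: the direct
sums of line bundles of degree zero form a closed subvariety of
dimension $(r-1)g$ that meets no $B_n$.
\end{thm}

To prove Theorem~\ref{thm:2}, we show that an equation satisfied by
all the $V_{\rho_n}$ is also satisfied by many bundles with finite
monodromy. The estimate used here is in the spirit of Mahler's method
in transcendence theory. Bundles with finite monodromy can be moved
along the boundary of $\M_g$, which produces an action of
$\mathrm{Aut}(\Gamma)$, and the relevant orbits of this action are
dense. For Theorem~\ref{thm:1} we then construct a representation with
dense image whose bundle is not semi-stable. The use of the sequence
$V_{\rho_n}$ to produce destabilized bundles is due to Gieseker
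\cite{Gi}.

We do not know whether Theorem~\ref{thm:1} holds when $g=2$ and
$r\ge3$. Its proof does not apply to curves over $\Fb$.

\section{Schottky Representations and the Frobenius Morphism}

We refer to \cite{Mu, GP} for Mumford curves. Give the rational
function field
$$
\kappa=\F_p(x_{\pm1},\dots,x_{\pm g})
$$
the trivial absolute value. Take further indeterminates
$s_1,\dots,s_g$, and assign them multiplicatively independent absolute
values $|s_i|<1$. The completion $K_0$ of $\kappa(s_1,\dots,s_g)$
consists of the series
$$
\sum_{v\in\Z^g}a_vs^v,\qquad a_v\in\kappa,
$$
whose terms tend to zero. Let $C$ be a complete algebraically closed
extension of $K_0$ whose residue field has infinite transcendence
degree over $\kappa$, and let $\OO_C$ be its valuation ring. Vectors
and matrices carry the maximum norm.

For $i=\pm1,\dots,\pm g$, put $s_{-i}=s_i$ and
$$
u_i=\frac{z-x_i}{s_i},\qquad
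\gamma_i(z)=x_{-i}+\frac{s_i^2}{z-x_i}.
$$
Then $u_{-i}\circ\gamma_i=1/u_i$ and $\gamma_{-i}=\gamma_i^{-1}$. The
$2g$ discs $|u_i|\le1$ are disjoint, so $\gamma_1,\dots,\gamma_g$
freely generate a Schottky group $\Gamma\subset\PGL_2(K_0)$. Until
Section~\ref{sec:complete}, $X$ denotes its Mumford curve. It is
obtained from
$$
D=\{z\in\PP^1:|u_i|\ge1\mbox{ for all }i\}
$$
by identifying the circles $|u_i|=1$ and $|u_{-i}|=1$ through
$\gamma_i$. Its stable reduction is $\PP^1_\kappa$ with $x_i$ glued to
$x_{-i}$, and the $i$-th node has local equation $\xi\eta=s_i^2$.

\begin{prop}\label{prop:generic}
The curve $X$ is generic.
\end{prop}
\begin{proof}
Work in an \'etale chart of $\overline{\M}_g$. The residue field at
the point defined by $X$ inherits a valuation. The reduction of $X$ is
the generic point of a stratum of dimension $2g-3$. The equations of
the $g$ boundary branches through that point have the independent
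absolute values $|s_i|^2$. By Abhyankar's inequality, the field has
transcendence degree at least $(2g-3)+g$ over $\F_p$.
\end{proof}

Let $R=\SL_r^g=\Hom(\Gamma,\SL_r)$, a variety over $\F_p$. For
$\rho\in R(C)$, the bundle $V_\rho$ is obtained from the trivial
bundle on $D$ by the gluing rule
$$
f(\gamma_iz)=\rho(\gamma_i)f(z)\qquad(|u_i|=1).
$$
Pull-back by $F$ raises the entries of the gluing matrices to the
$p$-th power. Hence
$$
F^*V_{\rho_{n+1}}\cong V_{\rho_n}.
$$
It follows that $p^n\mu_{\max}(V_{\rho_n})\le\mu_{\max}(V_\rho)$.
A positive slope of a subbundle is at least $1/r$, so $V_{\rho_n}$ is
semi-stable for large $n$.

Let $\B$ be the stack over $\F_p$ of pairs consisting of a smooth
curve of genus $g$ and an $\SL_r$-bundle on it. It is smooth over
$\M_g$ with geometrically irreducible fibers. For a closed substack
$\ZZ\subset\B$, define
$$
Y(\ZZ)=\{\sigma\in R(\Fb):(X,V_\sigma)\in\ZZ\}.
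$$

\begin{prop}\label{prop:mahler}
The set $Y(\ZZ)$ is the set of $\Fb$-points of a closed subset
$Y\subset R$ defined over $\F_p$. Moreover:
\begin{enumerate}
\item If $\rho\in R(C)$ and $(X,V_{\rho_n})\in\ZZ$ for all large $n$,
then $\rho\in Y(C)$.
\item If $Y=R$, then $\ZZ=\B$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $t>1$ in $|K_0^*|$, with $t\ge\|\rho(\gamma_i)\|$ for all $i$
in case (1). Let $R_t\subset R^{an}$ be the affinoid over $K_0$ on
which all matrix entries have absolute value at most $t$. The bundles
$V_\sigma$ form an analytic family on $X\times R_t$, which is
algebraic over $\mathrm{Spec}\,\OO(R_t)$ by rigid GAGA. So the
preimage of $\ZZ$ in $R_t$ is the zero set of finitely many convergent
power series $h$ in the matrix entries $y$.

Expand the coefficients of each $h$ in powers of $s$:
$$
h=\sum_v s^v\,h_v(y).
$$
Since $t>1$, each $h_v$ is a {\em polynomial} over $\kappa$. The
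numbers $|s^v|\,t^{\deg h_v}$, for $h_v\ne0$, tend to zero and are
bounded by some constant $H$. Write
$$
h_v=\sum_{j=1}^{J}c_jP_j,\qquad P_j\in\F_p[y],
$$
with $c_1,\dots,c_J\in\kappa$ linearly independent over $\F_p$, and
hence over $\Fb$. Let $Y\subset R$ be the common zero set of the
$P_j$, for all $h$ and $v$.

If $\sigma\in R(\Fb)$, then $|h_v(\sigma)|$ is 0 or 1, while the
$|s^v|$ are distinct. Thus $h(\sigma)=0$ if and only if every
$h_v(\sigma)$ vanishes, that is, every $P_j(\sigma)$ vanishes. This
shows that $Y(\Fb)=Y(\ZZ)$.

(1) Suppose $\rho\notin Y(C)$. Choose $h$ for which some
$P_j(\rho)\neq0$, and take the corresponding $v$ with $|s^v|$ as large
as possible. Put $q=p^n$. Since $P(\rho_n)^q=P(\rho)$ for
$P\in\F_p[y]$, we have $h_w(\rho_n)=0$ whenever $|s^w|>|s^v|$, and
$$
h_v(\rho_n)^q=\sum_j c_j^{\,q}P_j(\rho).
$$
For each $m$, the Moore matrix $(c_j^{p^{m+i}})_{1\le i,j\le J}$ is
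invertible over $\kappa$, so it preserves the norm on $C^J$. Set
$\delta=\max_j|P_j(\rho)|>0$. Among any $J$ consecutive values of $n$
there is therefore one with
\begin{equation}\label{eq:main}
|s^vh_v(\rho_n)|=|s^v|\,\delta^{1/q}.
\end{equation}
The remaining indices $w$ with $h_w\ne0$ satisfy $|s^w|\le\theta$ for
some fixed $\theta<|s^v|$. The entries of $\rho_n$ are bounded by
$t^{1/q}$, so
\begin{equation}\label{eq:rest}
|s^wh_w(\rho_n)|\le|s^w|\,t^{(\deg h_w)/q}
\le\theta^{1-1/q}H^{1/q}.
\end{equation}
As $n\to\infty$, the right sides of (\ref{eq:main}) and
(\ref{eq:rest}) tend to $|s^v|$ and $\theta$. Hence $h(\rho_n)\ne0$
for infinitely many $n$, contrary to the hypothesis.

(2) If $Y=R$, then every $h$ vanishes on $R_t$, and the whole family
lies in $\ZZ$. At the trivial representation its Kodaira--Spencer map
is
$$
\Hom(\Gamma,K_0)\otimes\mathfrak{sl}_r\longrightarrow
H^1(X,\OO_X)\otimes\mathfrak{sl}_r.
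$$
This is an isomorphism, because the Jacobian of $X$ is the quotient of
$\Hom(\Gamma,{\mathbb G}_m)$ by a lattice \cite{GP}. The family is
thus versal at that point, and $\ZZ$ contains the fiber of $\B$ over
$X$. By Proposition~\ref{prop:generic}, $\ZZ=\B$.
\end{proof}

\section{The Density of Frobenius Roots}

The curve $X$ is generic, so the set $Y$ cannot single out a basis of
$\Gamma$. The next proposition makes this precise.

\begin{prop}\label{prop:nielsen}
The set $Y$ is invariant under permutations of the entries of
$(\sigma_1,\dots,\sigma_g)$, under inversion of an entry, and under
the moves
$$
\sigma_j\longmapsto\sigma_i^{\pm1}\sigma_j\qquad(i\ne j).
$$
\end{prop}
\begin{proof}
It suffices to consider points $\sigma\in R(\Fb)$. Choose a finite
subgroup $\Delta\subset\SL_r(\Fb)$ containing all the $\sigma_i$. Let
$\HH$ be the stack over $\Fb$ of stable curves of genus $g$ equipped
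with an \'etale $\Delta$-torsor. Such torsors deform uniquely with the
curve, so $\HH$ is \'etale over $\overline{\M}_g$. Each connected
component of $\HH$ is therefore irreducible and has exactly one point
above the generic point of $\overline{\M}_g$.

Take a stable curve of genus zero with points labeled
$\pm1,\dots,\pm g$. Identify the points $i$ and $-i$, and glue the
trivial torsor there by $\sigma_i$. This defines a morphism
$$
\phi_\sigma:\overline{\M}_{0,2g}\longrightarrow\HH,
$$
whose image lies in one connected component $\HH(\sigma)$. The torsor
on $X$ defined by $\sigma:\Gamma\to\Delta$ extends to the stable
model, with special fiber $\phi_\sigma(\PP^1,x_{\pm1},\dots,x_{\pm g})$.
By Proposition~\ref{prop:generic}, $X$ with this torsor is the generic
point of $\HH(\sigma)$. The associated vector bundle is $V_\sigma$.
Hence the point $(X,V_\sigma)$ of $\B$ depends only on $\HH(\sigma)$.

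Relabeling the marked points shows that permutations and inversions do
not change $\HH(\sigma)$. Now take a genus zero curve with two
components, the second of which carries only the marked points $-1$
and $-2$. After gluing, the components meet in three nodes. Across
these nodes, from the first component to the second, the torsor is
glued by
$$
(1,\ \sigma_1,\ \sigma_2).
$$
Changing the trivialization on the second component by $\sigma_1^{-1}$
turns this into
$$
(\sigma_1^{-1},\ 1,\ \sigma_1^{-1}\sigma_2).
$$
Separate all the nodes of the curve except the second of these three.
This exhibits the same point of $\HH$ in the image of $\phi_{\sigma'}$,
where
$$
\sigma'=(\sigma_1^{-1},\sigma_1^{-1}\sigma_2,\sigma_3,\dots,\sigma_g).
$$
So $\HH(\sigma')=\HH(\sigma)$. Combining this with permutations and
inversions gives all the stated moves.
\end{proof}

We need a criterion for two matrices to generate a dense subgroup.

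\begin{prop}\label{prop:pair}
Suppose $a\in\SL_r(C)$ generates a dense subgroup of a maximal torus,
and the matrix of $b\in\SL_r(C)$ in an eigenbasis of $a$ has no zero
entry. Then $\langle a,b\rangle$ is dense in $\SL_r$.
\end{prop}
\begin{proof}
Let $G$ be the closure of $\langle a,b\rangle$. A subspace invariant
under the torus is a coordinate subspace, so $G$ is irreducible on
$C^r$. Its identity component is thus a reductive subgroup containing
the diagonal torus. Such a subgroup of $\SL_r$ is block diagonal after
reordering the basis, and is the full group of its block shape. The
group $G$ permutes the blocks. Since $b$ has no zero entry, there is
only one block.
\end{proof}

A non-scalar matrix has no zero entry in a general basis. Also, the
elements that generate a dense subgroup of a torus over $C$ are dense
in that torus. So, given finitely many non-scalar matrices
$b\in\SL_r(C)$, there is a dense set of $a$ for which all the groups
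$\langle a,b\rangle$ are dense.

The following argument is familiar from the dynamics of automorphisms
of free groups on tuples in compact groups \cite{Ge}.

\begin{prop}\label{prop:orbit}
Suppose $g\ge3$, and $Y(C)$ contains a tuple $\sigma$ in which some
$g-1$ entries generate a dense subgroup. Then $Y=R$.
\end{prop}
\begin{proof}
Since $Y$ is closed, Proposition~\ref{prop:nielsen} gives the
following rule. If the entries of a point of $Y$ other than the $j$-th
generate a dense subgroup, then the $j$-th entry may be replaced by
any element of $\SL_r$ without leaving $Y$.

We may assume that $\sigma_1,\dots,\sigma_{g-1}$ generate a dense
subgroup and that $\sigma_1$ is not scalar. Let
$\tau_1,\dots,\tau_{g-1}\in\SL_r(C)$ be arbitrary, with $\tau_2$ not
scalar. Choose $a$ such that $\langle a,\sigma_1\rangle$ and
$\langle a,\tau_2\rangle$ are dense. By the rule we may replace first
$\sigma_g$ by $a$, then $\sigma_j$ by $\tau_j$ for $2\le j\le g-1$,
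and finally $\sigma_1$ by $\tau_1$. The resulting tuples
$(\tau_1,\dots,\tau_{g-1},a)$ are dense in $R$.
\end{proof}

Now let $\rho$ be as in Theorem~\ref{thm:2}. Choose $n_0$ so large
that the closure $Z\subset M$ of $\{V_{\rho_n}:n\ge n_0\}$ is defined
and does not change when $n_0$ increases. Give $Z$ its reduced
structure.

Let $K\subset C$ be a field of definition of $X$ that is finite over
the function field of $\M_g$. Let $K_1$ be the smallest field of
definition of $Z$ containing $K$. It is finitely generated. Denote by
a prime the twist by the Frobenius of $C$. Pull-back by the relative
Frobenius $X\to X'$ is a rational map $M'\dashrightarrow M$ defined
over $K$. For $n\geq n_0$ it is regular at $V'_{\rho_{n+1}}$ and sends
this point to $V_{\rho_n}$. Hence $Z$ is the closure of the image of
$Z'$, which is defined over $KK_1^p$. Therefore
$$
K_1=KK_1^p,
$$
and $K_1$ is a finite separable extension of $K$.

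Suppose $Z\ne M$. Since $Z$ is defined over a finite extension of the
function field of $\M_g$, the bundles whose classes lie in $Z$ are
contained in a closed substack $\ZZ\ne\B$. By
Proposition~\ref{prop:mahler}(1), the corresponding set $Y$ contains
$\rho$. In case (1) of the theorem, Proposition~\ref{prop:orbit} gives
$Y=R$. In case (2) the same holds because $Y$ is defined over $\F_p$.
This contradicts Proposition~\ref{prop:mahler}(2), and
Theorem~\ref{thm:2} follows.

\begin{proof}[Proof of Corollary~\ref{cor:1.2}]
The assertion is unaffected by extension of the algebraically closed
ground field. The curve and $V$ are defined over a finitely generated
field, which we can embed in $C$ so that the curve becomes our Mumford
curve. Every semi-stable bundle of degree zero on a Mumford curve
comes from a representation of its Schottky group in $\GL_r$
\cite{Fa, PR}. Hence
$$
V\cong V_\rho\otimes L,\qquad\rho\in R(C),\quad L^r\cong\OO_X.
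$$
Stability of $\End_0(V)$ implies that $\rho$ acts irreducibly on
$\mathfrak{sl}_r$. In particular $p\nmid r$, so $L$ is trivialized by
an \'etale cover, and the image of $\rho$ must be infinite.

By Burnside's theorem, some set $S$ of at most $(r^2-1)^2$ of the
matrices $\rho(\gamma_i)$ acts irreducibly on $\mathfrak{sl}_r$, and
hence on $C^r$. Suppose every group $\langle S,\rho(\gamma_j)\rangle$
is finite. After conjugation, $\langle S\rangle$ lies in $\SL_r(\Fb)$
and spans the matrix algebra. The traces of $\rho(\gamma_j)b$, for
$b\in\langle S\rangle$, lie in $\Fb$. So all the $\rho(\gamma_j)$ lie
in $\SL_r(\Fb)$, and the image of $\rho$ is finite, a contradiction.

Thus at most $(r^2-1)^2+1\le g-1$ of the matrices generate an infinite
group that is irreducible on $\mathfrak{sl}_r$. The Lie algebra of its
closure is non-zero and invariant, so this group is dense. By
Theorem~\ref{thm:2}, the $V_{\rho_n}$ are dense in $M$. Let $L_n$ be
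the $r$-torsion line bundle with $L_n^{p^n}\cong L$. Only finitely
many $L_n$ occur, so the bundles $V_{\rho_n}\otimes L_n$ are also
dense. They pull back to $V$ under $F^n$.
\end{proof}

\section{The Destabilized Bundles in the Moduli Space}

\subsection{The generic curve}
We construct a representation $\rho$ satisfying a hypothesis of
Theorem~\ref{thm:2}, together with a line bundle of degree 1 mapping
to $V_\rho$. The idea is to start from the line $z\mapsto e_1+ze_2$ in
$C^r$ and correct it by small polar parts in the discs $|u_i|<1$.

Put $m_i=1$ for $i=\pm1,\pm2$, and $m_i=0$ otherwise. For $i=1,2$,
define $J_i\in\GL_r(C)$ by
$$
J_ie_1=s_ie_2,\qquad J_ie_2=s_i^{-1}e_1,\qquad J_ie_j=e_j\quad(j\ge3).
$$
For $i\ge3$, let $J_i$ be any element of $\GL_r(\OO_C)$ fixing $e_1$.
Set $J_{-i}=J_i^{-1}$. In all cases $\|J_i\|\le|s_i|^{-m_i}$. Finally,
let $a_i=e_1+x_ie_2$.

\begin{prop}\label{prop:section}
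There are matrices $Q_i\in\GL_r(\OO_C)$, whose reductions have columns
$a_i,e_2,\dots,e_r$, and a non-zero $C^r$-valued function $f$ on $D$,
holomorphic except for a simple pole at $\infty$, such that the
matrices $A_i=Q_{-i}J_iQ_i^{-1}$ satisfy
\begin{equation}\label{eq:glue}
f(\gamma_iz)=u_i^{-m_i}A_if(z)\qquad(|u_i|=1).
\end{equation}
\end{prop}
\begin{proof}
Consider the families $c=(c_{i,l})$ of vectors in $\OO_C^r$, indexed
by $i=\pm1,\dots,\pm g$ and $l\ge1$, that tend to zero as
$l\to\infty$. They form a complete metric space under the supremum
norm. To such a family attach
$$
f=e_1+ze_2+\sum_{i}\sum_{l\ge1}c_{i,l}\,u_i^{-l}.
$$
On the circle $|u_i|=1$, its Laurent expansion has the form
$$
f=\sum_{l\ge1}c_{i,l}\,u_i^{-l}+\sum_{l\ge0}s_i^l\,b_{i,l}(c)\,u_i^l.
$$
Let $\epsilon=\max|s_j|<1$. For $j\ne i$ we have
$$
u_j^{-1}=\frac{s_j}{x_i-x_j+s_iu_i},\qquad|x_i-x_j|=1.
$$
Hence $b_{i,l}(c)-b_{i,l}(0)$ is linear in $c$, of norm at most
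$\epsilon$. Moreover
$$
b_{i,0}(0)=a_i,\qquad b_{i,1}(0)=e_2,\qquad b_{i,l}(0)=0\quad(l\ge2).
$$
Let $Q_i(c)$ have columns $b_{i,0}(c),b_{i,1}(c),e_3,\dots,e_r$. It
has the required reduction, and both $Q_i(c)$ and $Q_i(c)^{-1}$ are
$\epsilon$-Lipschitz in $c$. Put $A_i(c)=Q_{-i}(c)J_iQ_i(c)^{-1}$, so
that $A_{-i}(c)=A_i(c)^{-1}$.

Now compare coefficients in (\ref{eq:glue}), using
$u_{-i}\circ\gamma_i=1/u_i$. The coefficients of $u_i^l$ with
$-m_i\le l\le0$ give
$$
\begin{array}{ll}
A_ib_{i,0}=b_{-i,0}&\mbox{if }m_i=0,\\[1ex]
A_ib_{i,0}=s_ib_{-i,1},\quad s_iA_ib_{i,1}=b_{-i,0}&\mbox{if }m_i=1.
\end{array}
$$
These hold for every $c$, by the choice of $J_i$. The other
coefficients give
\begin{equation}\label{eq:fixed}
c_{-i,l}=s_i^{\,m_i+l}A_i(c)\,b_{i,m_i+l}(c)
\qquad(i=\pm1,\dots,\pm g,\ l\ge1).
\end{equation}
Both $s_i^{m_i}A_i(c)$ and $b_{i,m_i+l}(c)$ have norm at most 1 and
are $\epsilon$-Lipschitz. So the right side of (\ref{eq:fixed}) has
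norm at most $|s_i|^l$ and is $\epsilon$-Lipschitz. It defines a
contraction of our metric space, and the fixed point gives $f$.
\end{proof}

For $i=1,\dots,g$, choose $\lambda_i$ with $\lambda_i^r=\det A_i$ and
set
$$
\rho(\gamma_i)=\lambda_i^{-1}A_i\in\SL_r(C).
$$
Let $N$ be the line bundle on $X$ obtained from $\OO_D(\infty)$ by the
gluing factors $\lambda_iu_i^{-m_i}$. If a meromorphic section of $N$
has winding number $w_i$ in the coordinate $u_i$ on the $i$-th circle,
then $w_i+w_{-i}=m_i$. The argument principle on $D$ gives
$$
\deg N=1-\sum_{i=1}^g m_i=-1.
$$
By (\ref{eq:glue}), $f$ is a non-zero section of $V_\rho\otimes N$.
Hence $V_\rho$ is not semi-stable. It remains to arrange that
Theorem~\ref{thm:2} applies.

\medskip
\noindent{\sl Case 1:} $g=r=2$.

All the $m_i$ equal 1, so $c=0$ solves (\ref{eq:fixed}) and
$f=e_1+ze_2$. By (\ref{eq:glue}), $A_i$ acts on $\PP^1$ as $\gamma_i$.
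The six parameters $x_{\pm1},x_{\pm2},s_1^2,s_2^2$ are algebraically
independent. So $(\gamma_1,\gamma_2)$ is a generic point of $\PGL_2^2$
over $\F_p$, and $\rho$ is a generic point of $\SL_2^2$.

\medskip
\noindent{\sl Case 2:} $g\ge3$.

By the choice of $J_3$, the reduction $\bar A_3$ can be any invertible
matrix taking $a_3$ to $a_{-3}$. Choose $\mu_1,\dots,\mu_r$ in the
residue field of $C$, algebraically independent over $\kappa$, and put
$\chi(T)=\prod_j(T-\mu_j)$. Identify the basis
$a_3,a_{-3},e_3,\dots,e_r$ with $1,T,\dots,T^{r-1}$, and let
$\bar A_3$ be multiplication by $T$ modulo $\chi$. By Hensel's lemma,
$A_3$ has an eigenbasis lifting one of $\bar A_3$. Its eigenvalues are
multiplicatively independent. So $\rho(\gamma_3)$ generates a dense
subgroup of a maximal torus of $\SL_r$.

The reduction of $s_1A_1$ has rank one and is defined over $\kappa$.
Write it as $v\otimes\ell$, with $v$ a vector and $\ell$ a linear
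form, both non-zero and defined over $\kappa$. The eigenvectors of
$\bar A_3$ are the polynomials $\chi(T)/(T-\mu_j)$. The coefficients
of each are linearly independent over $\kappa$, so $\ell$ vanishes on
none of them. The dual basis consists, up to scalars, of the
evaluations at the $\mu_j$, and none of these vanishes on $v$. Hence
all entries of $s_1A_1$ in the eigenbasis of $A_3$ are units. By
Proposition~\ref{prop:pair}, $\rho(\gamma_1)$ and $\rho(\gamma_3)$
generate a dense subgroup of $\SL_r$.

\medskip
In both cases the bundles $V_{\rho_n}$ are dense in $M$, and
$V_{\rho_n}\in B_n$ for large $n$. Thus $\bigcup_nB_n$ is dense, and
so is its intersection with the open set of stable bundles. The
formation of the $B_n$ commutes with extension of the algebraically
closed ground field, and any two generic curves become isomorphic
after suitable embeddings of their ground fields in a common field.
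This establishes Theorem~\ref{thm:1}.

\subsection{Complete families on an arbitrary curve}\label{sec:complete}
Now let $X$ be any curve of genus $g$, with Jacobian $J^0$. As in the
construction of Mumford's relations, we use the vanishing of the Chern
classes of a direct image above its rank. Doing this for several powers
of the Frobenius isolates a power of the theta class.

Let $U$ be the moduli space of semi-stable bundles of rank $r$ and
degree zero. Fix a point $x\in X$ and a line bundle $L$ of degree
$g-1$. For a family $\V$ of such bundles on $X\times T$, with
projection $\pi$ to $T$, set
$$
\xi=-[R\pi_*(\V\otimes L)]\in K^0(T).
$$
Then $c_1(\xi)$ is the pull-back of the theta class of $U$, which is
ample \cite{Fa2}.

Suppose $S\subset M$ is closed, has dimension greater than $(r-1)g$,
and does not meet $B_{rg}$. The tensor product map $S\times J^0\to U$
is finite, so its image contains a closed subvariety $S_1$ of
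dimension
$$
d=rg+1.
$$
Consider the projective variety of pairs consisting of a stable bundle
$W$ of rank $r$ and degree 1 and a one-dimensional quotient of $W_x$.
The kernels of the maps $W\to k_x$ form a family of semi-stable
bundles on it. Every stable bundle of degree zero occurs, so this
variety maps onto $U$. Cutting the preimage of $S_1$ by hyperplanes,
we obtain a projective variety $T$ of dimension $d$, with a family
$\V$, such that $T\to S_1$ is generically finite. In particular
$$
\int_Tc_1(\xi)^d>0.
$$

Let $0\le n\le rg$ and $q=p^n$. Write $F_n:X_n\to X$ for the
$k$-linear form of $F^n$, choose a point $y\in X_n$, and put
$$
E=F_{n*}\OO_{X_n}(-y).
$$
This bundle has rank $q$ and Euler characteristic $-g$, so it is
algebraically equivalent to $q[L]-g[k_x]$. For $\tau\in T$, the bundle
$F_n^*\V_\tau$ is semi-stable of degree zero. The projection formula
gives
$$
H^0(X,\V_\tau\otimes E)=H^0(X_n,F_n^*\V_\tau(-y))=0.
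$$
Hence $R^1\pi_*(\V\otimes E)$ is a vector bundle of rank $rg<d$. Its
Chern numbers are those of $q\xi+g[\V_x]$, where
$\V_x=\V|_{\{x\}\times T}$. Therefore
$$
P(q)=\int_Tc(\xi)^q\,c(\V_x)^g
$$
vanishes at $q=1,p,\dots,p^{rg}$. It also vanishes at $q=0$, since
$\V_x^{\oplus g}$ has rank $rg$. On the other hand, $P$ is a
polynomial in $q$ of degree $d$, with leading coefficient
$$
\frac1{d!}\int_Tc_1(\xi)^d\ne0.
$$
It cannot have these $d+1$ roots. So $S$ meets $B_{rg}$.

Finally, the bundles $L_1\oplus\dots\oplus L_r$ with $L_i\in J^0$ and
$L_1\otimes\dots\otimes L_r\cong\OO_X$ form the image of a finite map
$(J^0)^{r-1}\to M$, and they are all strongly semi-stable. The proof
of Theorem~\ref{thm:3} is complete.

\end{document}
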